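\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\zb}{\bar z}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Minimizing tangent maps into Grassmannians]{Minimizing tangent maps from $\R^3$ to complex Grassmannians are holomorphic}
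\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every energy minimizing tangent map from $\R^3$ to a complex Grassmannian $Gr_k(\C^n)$ is the cone over a holomorphic or antiholomorphic $2$-sphere. This was known for projective spaces. It follows that every singularity of a minimizer has nonzero degree, and that smooth minimizers satisfy a universal gradient estimate. The proof lifts a harmonic sphere to a holomorphic curve of periodic flags. A pair of conjugate points of this curve shows that a sphere which is neither holomorphic nor antiholomorphic has a stable cone only if its differential is large somewhere. A dressing with a meromorphic parameter shows that the differential of a minimizing cone is never that large. Neither bound depends on $k$ or $n$.
\end{abstract}
\maketitle

\noindent{\bf MSC(2020):} 58E20, 53C43, 35J50, 53C28

\tableofcontents

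\section{Introduction}
A basic problem in the calculus of variations is to describe the singularities of minimizers. For maps from a domain in $\R^3$ to a compact manifold which minimize the Dirichlet energy, Schoen and Uhlenbeck \cite{SU1} showed that the singular points are isolated. Each is modelled on a \emph{minimizing tangent map}, that is, an energy minimizing cone
\[
\hat\phi(x)=\phi(x/|x|)
\]
over a nonconstant harmonic $2$-sphere $\phi$. The question is which harmonic spheres occur.

Brezis, Coron and Lieb \cite{BCL} answered it in 1986 for the target $S^2$, where only the isometries occur. Gianocca, Guerra and Ziener \cite{GGZ} recently extended this to $\C P^n$, and they point out how few targets are understood. Unlike $S^2$, the space $\C P^n$ with $n\geq2$ contains harmonic spheres which are neither holomorphic nor antiholomorphic. These are excluded in \cite{GGZ} because, by the classification of Eells and Wood \cite{EW}, their energy is too large. In Grassmannians of higher rank such spheres are far more plentiful \cite{BW,CW,Uh}, and they appear already at twice the energy of a line.

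In this paper we exclude them in every complex Grassmannian. We identify a point of $G=Gr_k(\C^n)$ with its orthogonal projection and use the norm $|X|^2=\tr X^*X$. A holomorphic sphere of degree $d$ then has $\int|\nabla\phi|^2=4\pi d$.

\begin{theorem}\label{thm-main}
Let $\phi:S^2\to Gr_k(\C^n)$ be a harmonic map whose cone $\hat\phi$ minimizes the energy in the unit ball of $\R^3$. Then $\phi$ is holomorphic or antiholomorphic.
\end{theorem}

So every singularity is topological, and its degree determines its density.

\begin{corollary}\label{cor-degree}
Let $u$ be a locally energy minimizing map from a domain in $\R^3$ to $Gr_k(\C^n)$. Let $x_0$ be a singular point, and let $d$ be the degree of $u$ on small spheres around $x_0$. Then $d\neq0$ and
\[
\lim_{r\to0}\frac1r\int_{B_r(x_0)}|\nabla u|^2=4\pi|d|.
\]
\end{corollary}

\begin{corollary}\label{cor-estimate}
There is a constant $C=C(n)$ such that every smooth energy minimizing map $u:B_R\subset\R^3\to Gr_k(\C^n)$ satisfies $|\nabla u(0)|\leq C/R$. In particular, every smooth locally minimizing map $\R^3\to Gr_k(\C^n)$ is constant.
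\end{corollary}

We do not determine here which holomorphic spheres occur when $2\leq k\leq n-2$.

\subsection{Conjugate points and meromorphic dressing}
A stable harmonic $2$-sphere in $G$ is holomorphic or antiholomorphic \cite{SY,BRS}. But stability of the cone says only that the Jacobi operator of $\phi$ is bounded below by $-\frac14$. Nor is it enough to compare total energies, since the antiholomorphic part of $\phi$ may be a negligible fraction of the whole. We work instead with the operator norms of the $(1,0)$ and $(0,1)$ parts of $d\phi$. Let $\alpha,\beta:S^2\to[0,\infty)$ be their squares, normalized in \eqref{eq-ab} so that the standard line has $\alpha=1$ and $\beta=0$. Theorem \ref{thm-main} follows from two results.

\begin{theorem}[Theorem A, concentration]\label{thm-A}
Let $\phi:S^2\to G$ be harmonic, and neither holomorphic nor antiholomorphic. If $\hat\phi$ is stable, then $\max(\alpha,\beta)\geq15$ at some point.
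\end{theorem}

\begin{theorem}[Theorem B, gradient bound]\label{thm-B}
Let $\phi:S^2\to G$ be harmonic. If $\hat\phi$ is minimizing, then $\max(\alpha,\beta)<15$ everywhere.
\end{theorem}

Both proofs use the lift of $\phi$ to a holomorphic curve of periodic flags $(W_j)_{j\in\mathbb Z}$ in $L^2(S^1,\C^n)$.

The first difficulty is to find test fields whose size is controlled independently of the rank. Every matrix loop $Y$ gives a Jacobi field $Y_1$ with $|Y_1|\leq\|Y\|$. Intersecting two curves in $\C P^1\times\C P^1$, we find points $p,q$ and a loop for which $Y_1$ vanishes at both. We multiply $Y_1$ by a harmonic function with poles at $p$ and $q$, and the second variation picks up a universal negative residue. This leads to Theorem A.

The second difficulty is to remove a bubble from a sphere which is not holomorphic. Composing with automorphisms of $G$ can raise the energy. Acting on the flags by a constant loop preserves the energy, but in general we have no control of how far $\phi$ moves. We act instead by
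\[
1+f(z)(1-\la^{-1})Y,
\]
where $Y$ is nilpotent of rank one and $f$ has a simple pole where $d\phi$ is largest. Because of the factor $1-\la^{-1}$, the map moves exactly along the bounded field $Y_1$, and its energy never exceeds that of $\phi$. At a critical value of the residue of $f$ the energy drops. This leads to Theorem B.

\subsection{Other related works}
\begin{remark}
The flag model comes from Uhlenbeck's extended solutions \cite{Uh} and their Grassmannian description by Segal \cite{PS,Se}. The action of constant loops on it, and the loss of energy along such deformations, are studied in \cite{GO,BG}. That the Fourier coefficients of a parallel loop are Jacobi fields is familiar from the theory of harmonic tori \cite{BFPP}. The conversion of a path of spheres into a competitor for the cone (Lemma \ref{lem-path}) is the device of \cite{BCL}.
\end{remark}

\begin{remark}
Some targets carry no minimizing tangent map from $\R^3$ at all. This holds for the spheres $S^n$, $n\geq3$, by Schoen and Uhlenbeck \cite{SU2}, and for compact Lie groups by Krantz \cite{Kr}. The optimal dimensions for spheres were found by Li \cite{Li}. These results use stability alone.
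\end{remark}

\subsection{Organization of the paper}
Section \ref{sec-cones} fixes the notation and gives two necessary conditions for a cone to be minimizing. Section \ref{sec-flags} introduces periodic flags. Theorem A is proved in Section \ref{sec-A} and Theorem B in Section \ref{sec-B}. Section \ref{sec-main} derives Theorem \ref{thm-main} and its corollaries.

\section{Harmonic $2$-spheres and their cones}\label{sec-cones}

\subsection{Maps into a Grassmannian}
A \emph{round coordinate at $p\in S^2$} is a stereographic coordinate $z$ with $z(p)=0$. We write $\p=\p/\p z$ and $d^2z$ for Lebesgue measure. The normalized area measure of $S^2$ is
\[
d\sigma=\frac{d^2z}{\pi(1+|z|^2)^2}.
\]
For a smooth map $\phi:S^2\to G$ put $\phi^\perp=1-\phi$ and
\[
\p\phi=A+B,\qquad A=\phi^\perp(\p\phi)\phi,\qquad B=\phi(\p\phi)\phi^\perp.
\]
The map is holomorphic if $B=0$ and antiholomorphic if $A=0$. Its normalized energy and its degree are
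\begin{equation}\label{eq-e}
\begin{split}
e(\phi)&=\frac1{4\pi}\int_{S^2}|\nabla\phi|^2=\frac1\pi\int(|A|^2+|B|^2)\,d^2z,\\
\deg\phi&=\frac1\pi\int(|A|^2-|B|^2)\,d^2z.
\end{split}
\end{equation}
With $|\cdot|_{\op}$ the operator norm, the functions
\begin{equation}\label{eq-ab}
\alpha=(1+|z|^2)^2|A|_{\op}^2,\qquad \beta=(1+|z|^2)^2|B|_{\op}^2
\end{equation}
do not depend on the round coordinate.

Call a matrix \emph{even} if it preserves $\phi$ and $\phi^\perp$, and \emph{odd} if it maps each into the other. Let $\nabla$ be the sum of the induced connections on $\phi$ and $\phi^\perp$, and set $a=A-B$. Then
\[
\p=\nabla_z+a,\qquad \pb=\nabla_{\zb}-a^*,\qquad \p\phi=[a,\phi],\qquad [\nabla_z,\nabla_{\zb}]=[a,a^*].
\]
The map $\phi$ is harmonic if and only if $\nabla_{\zb}a=0$ \cite{BW,CW}.

\subsection{Two necessary conditions}
Let $\phi$ be harmonic. The map $V\mapsto[V,\phi]$ identifies the odd matrices isometrically with the complexified tangent space of $G$. The Hermitian extension of the second variation form is
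\[
2\int\big(|\nabla_zV|^2+|\nabla_{\zb}V|^2-|[a,V]|^2-|[a^*,V]|^2\big)\,d^2z .
\]
After an integration by parts, as in \cite{SY,MM}, it equals $4\pi I(V)$, where
\begin{equation}\label{eq-I}
I(V)=\frac1\pi\int\big(|\nabla_{\zb}V|^2-|[a,V]|^2\big)\,d^2z .
\end{equation}
This expression is valid in any holomorphic coordinate. Separation of variables and Hardy's inequality give the first condition.

\begin{lemma}[\cite{SU2}; see also {\cite[Section 2]{GGZ}}]\label{lem-stable}
If $\hat\phi$ is stable, in particular if it is minimizing, then every odd Lipschitz section $V$ satisfies
\begin{equation}\label{eq-stable}
I(V)+\frac14\int|V|^2\,d\sigma\geq0 .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem-path}
Let $p\in S^2$, and let $u_t:S^2\to G$, $0\leq t\leq1$, be smooth maps with $u_0=\phi$ which are jointly smooth on $[0,1]\times(S^2\setminus\{p\})$. Assume that
\[
e(u_t)\leq e(\phi)\ \hbox{ for all } t,\qquad e(u_1)\leq e(\phi)-1,\qquad L:=\int_0^1\!\!\int|\p_tu_t|^2\,d\sigma\,dt<1 .
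\]
Then $\hat\phi$ is not minimizing.
\end{lemma}
\begin{proof}
Fix $0<\epsilon<1-L$. Put $t(r)=1$ for $r\leq\epsilon$ and $t(r)=\frac{\epsilon(1-r)}{(1-\epsilon)r}$ for $\epsilon\leq r\leq1$, and define $u(r\omega)=u_{t(r)}(\omega)$ for $\omega\in S^2$. Since $r^2|t'(r)|=\epsilon/(1-\epsilon)$ for $r>\epsilon$,
\[
\frac1{4\pi}\int_{B_1}|\nabla u|^2=\int_0^1e(u_{t(r)})\,dr+\frac{\epsilon L}{1-\epsilon}
<e(\phi)=\frac1{4\pi}\int_{B_1}|\nabla\hat\phi|^2 .
\]
The map $u$ is bounded, has finite energy, and is locally Lipschitz off a segment. A segment has zero capacity in $\R^3$, so $u\in W^{1,2}(B_1,G)$. Its boundary value is $\phi$.
\end{proof}

\section{Periodic flags associated to a harmonic $2$-sphere}\label{sec-flags}

\subsection{Flags and levels}
Let $\HH=L^2(S^1,\C^n)$, with variable $\la$ and normalized measure. Let $\HH_-$ be the closed span of $\la^j\C^n$, $j\leq0$. A \emph{loop} is an $n\times n$ matrix $X(\la)$ of Laurent polynomials. It acts on $\HH$ by multiplication, and we put $\|X\|^2=\int_{S^1}|X|^2$.

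\begin{definition}
A \emph{periodic flag} is an increasing sequence $W=(W_j)_{j\in\mathbb Z}$ of closed subspaces of $\HH$ such that
\[
W_{j+2}=\la W_j,\qquad \dim W_0/W_{-1}=k,\qquad \la^{-N}\HH_-\subset W_1\subset\la^N\HH_-\ \hbox{ for some } N .
\]
We write $P_j$ for the orthogonal projection onto $W_j$, $P_j^\perp=1-P_j$, and $H_j=W_j\ominus W_{j-1}$. Vectors in $H_j$ have \emph{level} $j$. A loop $X$ has level $i$ if $XH_j\subset H_{j+i}$ for all $j$.
\end{definition}

We have $\HH=\bigoplus H_j$. For $y\in H_j$ and $y'\in H_l$, the Fourier coefficient $\ip{y}{\la^my'}$ of the function $y'^*y$ vanishes unless $j=l+2m$. So orthonormal bases of $H_0$ and $H_1$ together form a family $\{e_\mu\}$ which is orthonormal at every $\la\in S^1$. It has $n$ members, because its shifts span $\HH$. In particular
\[
\ev(W):=\{y(1):y\in H_0\}
\]
is a point of $G$, with orthogonal complement $\{y(1):y\in H_1\}$.

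The loops $\la^me_\mu e_\nu^*$ form an orthonormal basis of the space of loops, and each has a single level. Three facts follow.
\begin{itemize}
\item Every loop is a finite orthogonal sum $X=\sum X_i$, with $X_i$ of level $i$.
\item A loop $X$ of level $i$ has $|X(1)|=\|X\|$. With respect to $\ev(W)$, the matrix $X(1)$ has the parity of $i$.
\item For $y\in H_j$ and $y'\in H_l$, the loop $yy'^*$ has level $j-l$ and norm $\|y\|\,\|y'\|$.
\end{itemize}
We set
\[
X_+=\sum_{i\geq1}X_i,\qquad \ip{X}{X'}_+=\sum_{i\geq1}i\,\ip{X_i}{X'_i},\qquad \|X\|_+^2=\ip XX_+ .
\]

In all families of flags below, $N$ is locally uniform. Each $W_j$ then moves in a finite dimensional Grassmannian, and $\ev(W)$ depends smoothly on $W$. We say that a holomorphic family $W(z)$ has \emph{generator} $X$ at a point if there $\p P_j=P_j^\perp XP_j$ for all $j$.

\begin{lemma}\label{lem-derivative}
If $W(z)$ has generator $X$ at a point and $u=\ev(W)$, then at that point
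\[
\p u=[X_+(1),u],\qquad \sum_{j=0,1}\Tr(\p P_j\,\pb P_j)=\|X\|_+^2,\qquad \sum_{j=0,1}\Tr(Z\,\pb P_j)=\ip ZX_+
\]
for every loop $Z$.
\end{lemma}
\begin{proof}
We have $P_j^\perp XP_j=[X_+,P_j]$. Hence the projection $\Pi$ onto $\bigoplus H_{2j}$ satisfies $\p\Pi=[X_+,\Pi]$. This projection is a loop with $\Pi(1)=u$, which gives the first formula.

Since $\pb P_j=P_jX^*P_j^\perp$, the number $\Tr(Z\,\pb P_j)$ is the Hilbert--Schmidt product of $P_j^\perp ZP_j$ and $P_j^\perp XP_j$. The blocks $H_l\to H_{l+i}$ which contribute are those with $l\leq j<l+i$. For $j=0$ and $j=1$ together, $i$ of them have $l$ even and $i$ have $l$ odd. This proves the other two formulas.
\end{proof}

For a holomorphic family over $S^2$, let $D_j=\frac1\pi\int\Tr(\p P_j\,\pb P_j)\,d^2z$ be the degree of the curve $W_j$. Then $D_{j+2}=D_j$. As the bundle $\ev(W)$ is isomorphic to $W_0/W_{-1}$,
\begin{equation}\label{eq-deg}
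\deg\ev(W)=D_0-D_1 .
\end{equation}

\subsection{The horizontal lift}
A holomorphic family is \emph{horizontal} if $\p W_j\subset W_{j+1}$ for all $j$. In this case the only nonzero block of $\p P_j$ is $H_j\to H_{j+1}$. So $\ba=\sum_j\p P_j$ is a loop of level one, and it is a generator.

\begin{proposition}\label{prop-lift}
Let $\phi:S^2\to G$ be harmonic and $p\in S^2$. There is a horizontal holomorphic family $W$ over $S^2$ with $\ev(W)=\phi$, such that $H_0(p)=\phi(p)$ and $H_1(p)=\phi(p)^\perp$ consist of constant functions. Moreover $\ba(1)=a$ and
\[
D_0=\frac1\pi\int|A|^2\,d^2z,\qquad D_1=\frac1\pi\int|B|^2\,d^2z .
\]
\end{proposition}
\begin{proof}
The map $J=2\phi-1:S^2\to U(n)$ is harmonic. By Uhlenbeck \cite[\S2 and \S11]{Uh}, the problem
\[
F^{-1}dF=(\zeta-1)a\,dz-(\zeta^{-1}-1)a^*d\zb,\qquad F(p,\zeta)=1,
\]
has a solution $F:S^2\times S^1\to U(n)$, which is a Laurent polynomial in $\zeta$ with smooth coefficients. By uniqueness, $F(z,1)=1$ and $F(z,-\zeta)=J(p)F(z,\zeta)J(z)$.

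Let $E_j=\phi$ for even $j$ and $E_j=\phi^\perp$ for odd $j$, and put
\[
H_j(z)=\zeta^j\big(\phi(p)+\zeta^{-1}\phi(p)^\perp\big)F(z,\zeta)E_j(z).
\]
These spaces form an orthogonal decomposition of the even functions of $\zeta$. With $\la=\zeta^2$, the sums $W_j=\bigoplus_{l\leq j}H_l$ are therefore a periodic flag, and $\ev(W)=\phi$. For a section $y$ of $E_j$,
\[
\p(Fy)=F(\nabla_zy+\zeta ay),\qquad \pb(Fy)=F(\nabla_{\zb}y-\zeta^{-1}a^*y).
\]
The remaining statements follow from these two formulas.
\end{proof}

\section{Conjugate points and the concentration theorem}\label{sec-A}

In this section $\phi$ is harmonic, $W$ is a lift as in Proposition \ref{prop-lift}, and
\[
\kappa=2\max_{S^2}(\alpha+\beta),\qquad h(m)=\int_0^1\frac{1-(1-s)^m}{s}\,ds .
\]
The function $h$ interpolates the harmonic numbers. It is increasing, $h'(m)\leq1/m$, and $h(35)=4.146\ldots$

\subsection{Jacobi fields from loops}
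Fix a loop $Y$ with $\|Y\|=1$, independent of $z$. Decompose it into levels with respect to $W(z)$. The projection onto $H_j$ has $\p$-derivative $[\ba,\cdot\,]$ and $\pb$-derivative $-[\ba^*,\cdot\,]$, so
\[
\p Y_i=[\ba,Y_i-Y_{i-1}],\qquad \pb Y_i=-[\ba^*,Y_i-Y_{i+1}].
\]
For the rest of this section we write $Y_i$ for the matrix $Y_i(1)$. Then $\sum|Y_i|^2=1$ and
\begin{equation}\label{eq-Y}
\nabla_zY_i=-[a,Y_{i-1}],\qquad \nabla_{\zb}Y_i=[a^*,Y_{i+1}].
\end{equation}
Define
\[
U=\sum_{i\leq0}|Y_i|^2,\qquad T=\sum_{i\geq2}|Y_i|^2,\qquad\hbox{so that}\qquad |Y_1|^2=1-U-T .
\]
By \eqref{eq-Y} and $\nabla_{\zb}a=0$,
\begin{equation}\label{eq-TU}
\begin{aligned}
\p T&=-\ip{[a,Y_1]}{Y_2},&\qquad \p\pb T&=|[a,Y_1]|^2-|[a^*,Y_2]|^2,\\
\p U&=\ip{Y_0}{[a^*,Y_1]},& \p\pb U&=|[a^*,Y_1]|^2-|[a,Y_0]|^2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-sub}
In any round coordinate, the logarithms of $(1+|z|^2)^\kappa T$ and of $(1+|z|^2)^\kappa U$ are subharmonic or identically $-\infty$.
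\end{lemma}
\begin{proof}
Let $\eta$ be even, with blocks $\eta'$ on $\phi$ and $\eta''$ on $\phi^\perp$. Then
\[
|[a,\eta]|^2=|A\eta'-\eta''A|^2+|B\eta''-\eta'B|^2\leq\frac{\kappa|\eta|^2}{(1+|z|^2)^2},
\]
and the same bound holds for $a^*$. By \eqref{eq-TU}, $|\p T|^2\leq T\,|[a,Y_1]|^2$. Hence, where $T>0$,
\[
\p\pb\log T\geq-\frac{|[a^*,Y_2]|^2}{T}\geq-\kappa\,\p\pb\log(1+|z|^2).
\]
The proof for $U$ is the same.
\end{proof}

\begin{lemma}\label{lem-identity}
For a smooth complex function $f$ and $V=fY_1$,
\[
|\nabla_{\zb}V|^2-|[a,V]|^2=(1-U)|\pb f|^2-T|\p f|^2+\re\p K,
\]
where $K=(f\,\overline{\p f}-\bar f\,\pb f)\,T-|f|^2\,\pb T$.
\end{lemma}
\begin{proof}
By \eqref{eq-Y} and \eqref{eq-TU}, the left side equals
\[
|\pb f|^2|Y_1|^2-2\re(\bar f\,\pb f\,\p T)-|f|^2\,\p\pb T .
\]
On the other hand,
\[
\re\p K=(|\p f|^2-|\pb f|^2)\,T-2\re(\bar f\,\pb f\,\p T)-|f|^2\,\p\pb T .\qedhere
\]
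\end{proof}

By Stokes' theorem, the integral of $\frac1\pi\p K$ over an annulus centered at $0$ is the mean of $\zb K$ on the outer circle minus its mean on the inner circle.

We shall allow $f$ to have poles at two kinds of points. If $U=1$ at $z=0$, then \eqref{eq-Y} gives $Y_i=O(|z|^i)$ for $i\geq1$, and
\begin{equation}\label{eq-taylor-p}
Y_1=-z[a,Y_0](0)+O(|z|^2),\qquad Y_2=\tfrac12z^2[a,[a,Y_0]](0)+O(|z|^3).
\end{equation}
So $Y_1/z$ is Lipschitz near $0$ and $T=O(|z|^4)$. Likewise, if $T=1$ at $z=0$, then $Y_1/\zb$ is Lipschitz near $0$, and for some constant $c_0$,
\begin{equation}\label{eq-taylor-q}
U=O(|z|^4),\qquad T=1-c_0|z|^2+O(|z|^3).
\end{equation}
These are Taylor expansions of smooth functions, so they may be differentiated.

\subsection{Conjugate points}
\begin{lemma}\label{lem-conjugate}
If $\phi$ is neither holomorphic nor antiholomorphic, there are points $p\neq q$ and a loop $Y$ with $\|Y\|=1$ such that $U(p)=1$ and $T(q)=1$.
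\end{lemma}
\begin{proof}
Let $\Omega_j$ be a Pl\"ucker vector of the rational curve $W_j$. The pairing $\ip{\Omega_j(p)}{\Omega_j(q)}$ is a bihomogeneous polynomial of bidegree $(D_j,D_j)$ in $(p,\bar q)$, and it is positive for $p=q$. Where it vanishes, both $W_j(p)\cap W_j(q)^\perp$ and $W_j(q)\cap W_j(p)^\perp$ are nonzero.

By Proposition \ref{prop-lift}, $D_0>0$ and $D_{-1}>0$. The zero curves for $j=0$ and $j=-1$ in $\C P^1\times\overline{\C P^1}$ have intersection number $2D_0D_{-1}>0$, so they meet at some $(p,q)$. Choose nonzero vectors
\[
y\in W_0(p)\cap W_0(q)^\perp,\qquad y'\in W_{-1}(q)\cap W_{-1}(p)^\perp .
\]
They are Laurent polynomials, so $Y=yy'^*$ is a nonzero loop. At $p$ the levels of $y$ are at most $0$ and those of $y'$ are at least $0$, so those of $Y$ are at most $0$. At $q$ the levels of $y$ are at least $1$ and those of $y'$ are at most $-1$, so those of $Y$ are at least $2$. It remains to normalize $Y$.
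\end{proof}

\begin{proposition}\label{prop-kappa}
Under the assumptions of Theorem \ref{thm-A}, $\kappa>34$.
\end{proposition}
\begin{proof}
Take $p,q,Y$ from Lemma \ref{lem-conjugate}. Let $s_p=\sin^2\frac12\dist(p,\cdot)$, define $s_q$ likewise, and put $\tau=s_p(q)\in(0,1]$. In a round coordinate at $p$,
\[
s_p=\frac{|z|^2}{1+|z|^2},\qquad s_q=\frac{|b-cz|^2}{1+|z|^2},\qquad |b|^2=\tau,\quad |c|^2=1-\tau .
\]
The coordinate $w=z/(b-cz)$ sends $p$ to $0$ and $q$ to $\infty$. It satisfies $|w|^2=s_p/s_q$ and $\frac1\pi d^2w=\tau s_q^{-2}d\sigma$. We test \eqref{eq-stable} with the Lipschitz section
\[
V=\Big(\frac1w+\bar w\Big)Y_1 .
\]

{\bf Step 1: the second variation.} Apply Lemma \ref{lem-identity} in the coordinate $w$. Here
\[
\bar wK=-\frac{(1+|w|^2)^2}{|w|^2}\Big(T+\bar w\frac{\p T}{\p\bar w}\Big).
\]
This tends to $0$ as $w\to0$. As $w\to\infty$, the last factor is $1+O(|w|^{-3})$ by \eqref{eq-taylor-q}, so $\bar wK=-|w|^2-2+o(1)$. Integrating over $|w|<R$ and letting $R\to\infty$, we obtain
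\begin{equation}\label{eq-IV}
I(V)=-2-\frac1\pi\int\Big(U+\frac T{|w|^4}\Big)d^2w\leq-2-\tau\int(U+T)\,d\sigma .
\end{equation}

{\bf Step 2: means over circles.} The function $s_p$ is uniformly distributed on $[0,1]$ with respect to $\sigma$. Write $M_s$ for the mean over the circle $s_p=s$. Since $U(p)=1$ and $\log|b-cz|$ is subharmonic, Lemma \ref{lem-sub} gives
\begin{equation}\label{eq-means}
M_s(U)\geq(1-s)^\kappa,\qquad M_s(Us_q)\geq\tau(1-s)^{\kappa+1}.
\end{equation}
Also $M_s(s_q)=\tau(1-s)+(1-\tau)s$. Therefore
\[
\int U\,d\sigma\geq\frac1{\kappa+1},\qquad \int(1-U)\frac{s_q}{s_p}\,d\sigma\leq\tau\big(h(\kappa+1)-2\big)+1 .
\]
The same bounds hold for $T$, with $p$ and $q$ exchanged. Since
\[
|V|^2=(1-U-T)\Big(\frac{s_q}{s_p}+\frac{s_p}{s_q}+2\Big),
\]
they yield, together with \eqref{eq-IV},
\[
\int|V|^2d\sigma\leq2\tau\big(h(\kappa+1)-2\big)+4-\frac4{\kappa+1},\qquad I(V)\leq-2-\frac{2\tau}{\kappa+1}.
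\]

{\bf Step 3: stability.} Now \eqref{eq-stable} gives
\[
\tau\Big(h(\kappa+1)-2-\frac4{\kappa+1}\Big)\geq2+\frac2{\kappa+1}.
\]
As $0<\tau\leq1$, it follows that $h(\kappa+1)-\frac6{\kappa+1}\geq4$. The left side increases with $\kappa$, and at $\kappa=34$ it is less than $4.15-0.17<4$.
\end{proof}

\subsection{Proof of Theorem A}
A second test field shows that $\alpha$ and $\beta$ cannot both be large at the same point.

\begin{proposition}\label{prop-product}
If $\hat\phi$ is stable and $\kappa>1$, then at every point
\[
\alpha\beta\leq\tfrac14(\kappa-1)\big(h(\kappa+1)-1\big).
\]
\end{proposition}
\begin{proof}
Fix $p$ with $\alpha(p)\beta(p)>0$, and use a round coordinate and the lift at $p$. Choose unit vectors $v,v'\in\phi(p)$ with $|Av|^2=\alpha(p)$ and $|B^*v'|^2=\beta(p)$. The constant loop $Y=vv'^*$ has level $0$ at $p$, so $U(p)=1$. At $p$, the block of $\frac12[a,[a,Y]]$ on $\phi^\perp$ is $AYB$. By \eqref{eq-taylor-p}, $T/|z|^4$ thus extends continuously to $0$, with value at least $\alpha(p)\beta(p)$. By Lemma \ref{lem-sub}, the function $(1+|z|^2)^\kappa T/|z|^4$ is subharmonic off $0$, and hence also across $0$.

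Let $V=Y_1/z$. In Lemma \ref{lem-identity} we have $\zb K\to0$ both at $0$ and at $\infty$. Hence
\[
I(V)=-\frac1\pi\int\frac T{|z|^4}\,d^2z\leq-\frac{\alpha(p)\beta(p)}\pi\int\frac{d^2z}{(1+|z|^2)^\kappa}=-\frac{\alpha(p)\beta(p)}{\kappa-1}.
\]
The first inequality of \eqref{eq-means} holds for this loop too, and gives
\[
\int|V|^2d\sigma\leq\int_0^1\big(1-(1-s)^\kappa\big)\frac{1-s}s\,ds=h(\kappa+1)-1 .
\]
The claim follows from \eqref{eq-stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Suppose that $\alpha,\beta<15$ everywhere. Then $\kappa<60$, so by Proposition \ref{prop-kappa} we can write $\kappa=34+\delta$ with $0<\delta<26$. At a point where $\alpha+\beta=\kappa/2$, the inequality $(15-\alpha)(15-\beta)>0$ reads
\[
\alpha\beta>30+\tfrac{15}2\delta .
\]
But Proposition \ref{prop-product} gives
\[
\alpha\beta\leq\frac14(33+\delta)\Big(3.15+\frac\delta{35}\Big)\leq26+\frac54\delta,
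\]
a contradiction.
\end{proof}

\section{Meromorphic dressing and the gradient bound}\label{sec-B}

Let $\phi$ be harmonic and nonconstant, and let $\Lambda^2$ be the maximum of $\max(\alpha,\beta)$ on $S^2$, with $\Lambda>0$. The isometry $\phi\mapsto\phi^\perp$ onto $Gr_{n-k}(\C^n)$ exchanges $\alpha$ and $\beta$, so we may assume that $\Lambda^2=\alpha(p)$ for some $p$. Use a round coordinate $z$ and the lift $W$ at $p$. Choose unit vectors $v\in\phi(p)$ and $\xi\in\phi(p)^\perp$ with $A(p)v=\Lambda\xi$, and put
\[
Y=v\xi^*,\qquad Z=\la^{-1}Y .
\]
Then $Yv=0$ and $Y^2=0$. With respect to $W(p)$, the loops $Y$ and $Z$ have levels $-1$ and $-3$. For $t\in\C$ and $z\neq0$ define
\begin{equation}\label{eq-dress}
f=-\frac t{\Lambda z},\qquad g=1+f(Y-Z),\qquad W^t(z)=gW(z),\qquad u_t=\ev(W^t).
\end{equation}
The flags $W^t(z)$ are holomorphic in $(t,z)$, also at $z=\infty$. For fixed $t$ they are rational in $z$, so they extend holomorphically to $z=0$. Each $u_t$ is therefore smooth on $S^2$, and $u_0=\phi$. We shall check the assumptions of Lemma \ref{lem-path}.

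\subsection{The behavior at the pole}
\begin{lemma}\label{lem-pole}\
\begin{enumerate}
\item The flags $W^t(z)$ are jointly holomorphic on $\{t\neq1\}\times S^2$. For $t\neq1$ we have $W^t(p)=W(p)$, and $\p P^t_0$ and $\p P^t_1$ raise levels by exactly one at $p$.
\item $\deg u_1\leq\deg\phi-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof levels refer to $W(p)$, and $j\in\{0,1\}$. For large $N$, all $W_j(z)$ lie between $W_{-N}(p)$ and $W_N(p)$. These two spaces are preserved by $g$, so we work in the finite dimensional space $W_N(p)/W_{-N}(p)$. Let $R_z$ be multiplication by $z^i$ on level $i$.

Let $y(z)$ be a local holomorphic section of $W_l$ with $y(0)\in H_l(p)$. By horizontality, $\p^iy(0)\in W_{l+i}(p)$. Hence $z^lR_z^{-1}y(z)$ is holomorphic at $0$, and its value there is $y(0)$ plus terms of higher level. Let $y(0)$ run through bases of the spaces $H_l(p)$, $-N<l\leq j$. We see that $R_z^{-1}W_j(z)$ is holomorphic at $z=0$, where it is the graph of a linear map $\Gamma_j:W_j(p)\to W_j(p)^\perp$. The level one part of $\Gamma_0v$ is $A(p)v=\Lambda\xi$.

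Next, $R_z^{-1}gR_z=1-\frac t\Lambda(Y-z^2Z)$ is holomorphic and invertible near $z=0$. So
\[
\widetilde W^t_j(z):=R_z^{-1}W^t_j(z)
\]
is jointly holomorphic for all $t$ and small $z$. Parametrize $\widetilde W^t_j(0)$ by $y\mapsto(1-\frac t\Lambda Y)(y+\Gamma_jy)$, $y\in W_j(p)$, and project orthogonally to $W_j(p)$. Since $Y$ kills the even levels, the resulting endomorphism of $W_j(p)$ is
\[
1-\tfrac t\Lambda Y\quad(j=1),\qquad y\mapsto\big(1-\tfrac t\Lambda Y\big)\big(y-\tfrac t\Lambda\ip{\Gamma_0y}\xi v\big)\quad(j=0).
\]
Its determinant is $1$ for $j=1$ and $1-t$ for $j=0$.

Where this determinant is nonzero, $\widetilde W^t_j(z)$ is for small $z$ the graph of a holomorphic map $\widetilde\Gamma(t,z)$. Then $W_j^t(z)$ is the graph of $R_z\widetilde\Gamma R_z^{-1}$, and the part of this map which raises levels by $i\geq1$ is divisible by $z^i$. This proves (1). It also shows that the degree of $W^t_1$ is constant in $t$, including $t=1$.

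Let $\widetilde\Omega(t,z)$ be a nowhere vanishing holomorphic Pl\"ucker vector of $\widetilde W^t_0(z)$ near $(1,0)$. The Pl\"ucker coordinate belonging to $W_0(p)$ has a weight $m$ under $R_z$ which is strictly smaller than all the other weights. Hence $\Omega=z^{-m}R_z\widetilde\Omega$ is holomorphic, it represents $W^t_0(z)$ for $z\neq0$, and $\Omega(t,0)=0$ exactly when $t=1$. By the Poincar\'e--Lelong formula on a small disc, the degree of $W_0^t$ drops at $t=1$ by the order of the zero of $\Omega(1,\cdot)$. Now (2) follows from \eqref{eq-deg}.
\end{proof}

\subsection{The energy along the deformation}
From now on, subscripts on vectors and loops denote levels with respect to $W^t(z)$. Since $Z_i=\la^{-1}Y_{i+2}$,
\begin{equation}\label{eq-telescope}
(Y-Z)_+(1)=Y_1(1)+Y_2(1),
\end{equation}
and the even matrix $Y_2(1)$ commutes with $u_t$.

\begin{proposition}\label{prop-energy}
We have $e(u_t)\leq e(\phi)$ for $0\leq t<1$, and $e(u_1)\leq e(\phi)-1$.
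\end{proposition}
\begin{proof}
Fix $t\in[0,1)$ and write $f'=\p f$. If $f$ is frozen, $gW(z)$ is a horizontal family, so it has a generator $\ba$ of level one. Hence for $z\neq0$ the family $W^t$ has the generator
\[
X=\ba+f'(Y-Z).
\]
By Lemma \ref{lem-derivative} and \eqref{eq-telescope}, $|\p u_t|^2=\|\ba+f'Y_1\|^2$. Moreover
\[
\|X+f'Z\|_+^2-|f'|^2\|Z\|_+^2=\|\ba+f'Y_1\|^2+2|f'|^2\sum_{i\geq2}\|Y_i\|^2 .
\]
The left side is $\|X\|_+^2+2\re\big(f'\ip ZX_+\big)$. Consider the smooth function
\[
\mu=\sum_{j=0,1}\Tr\big(Z(P^t_j-P_j(p))\big)
\]
on $S^2$. By Lemma \ref{lem-derivative}, $\pb\mu=\ip ZX_+$. As $f'$ is holomorphic, we obtain
\begin{equation}\label{eq-density}
|\p u_t|^2\leq\|X\|_+^2+2\re\pb(f'\mu)\qquad\hbox{on }\C\setminus\{0\}.
\end{equation}

Integrate \eqref{eq-density} against $\frac1\pi d^2z$. The first term on the right gives the sum of the degrees of $W^t_0$ and $W^t_1$. By Lemma \ref{lem-pole}(1) and Proposition \ref{prop-lift}, this is $e(\phi)$. By Stokes' theorem, the second term is determined by the limits at $\infty$ and at $0$ of the circle means of $zf'\mu=t\mu/(\Lambda z)$. These limits are $0$ and $t\,\p\mu(0)/\Lambda$. Finally $\p\mu(0)=0$, because at $p$ the loop $Z$ has level $-3$ while $\p P_j^t$ raises levels by one. Thus $e(u_t)\leq e(\phi)$.

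Let $\epsilon>0$, and choose a disc $\Delta$ around $p$ which carries less than $\epsilon$ of $e(u_1)$. As $t\to1$, $u_t\to u_1$ smoothly outside $\Delta$, while $\deg u_t=\deg\phi\geq\deg u_1+1$. So for $t$ near $1$, the disc carries at least $1-2\epsilon$ of the degree integral of $u_t$. By \eqref{eq-e} it carries at least as much of $e(u_t)$. Hence $e(u_1)\leq e(\phi)-1+3\epsilon$.
\end{proof}

\subsection{The speed of the deformation}
Put $\rho=\Lambda|z|$. In the next two lemmas, $P_j=P_j(z)$ are the projections of the undeformed flag.

\begin{lemma}\label{lem-tail}
Let $\|y\|=1$ and $i\geq1$. If $y\in W_l(p)$, then $\|P^\perp_{l+i-1}y\|\leq\rho^i/i!$. If $y\perp W_{l-1}(p)$, then $\|P_{l-i}\,y\|\leq\rho^i/i!$.
\end{lemma}
\begin{proof}
The operator $\p P_j$ maps $H_j$ to $H_{j+1}$, with norm at most $|a|_{\op}\leq\Lambda$. So along a ray from $z=0$,
\[
\frac d{d\rho}\|P_j^\perp y\|\leq\|P_{j-1}^\perp y\|,\qquad \frac d{d\rho}\|P_jy\|\leq\|P_{j+1}y\|
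\]
almost everywhere. The bounds follow by induction on $i$.
\end{proof}

\begin{lemma}\label{lem-near}
If $0\leq t<1$ and $0<\rho\leq\frac14$, then $\|Y_1\|\leq2\sqrt2\,\rho/(1-t)$.
\end{lemma}
\begin{proof}
We first estimate the distance from $v$ to $W^t_0=gW_0$. Let $r=P_0^\perp v$, so that $\|r\|\leq\rho$. Then $Yr=\nu v$, where $\nu$ is the scalar function with Fourier coefficients $\nu_m=\ip r{\la^m\xi}$. In particular $|\nu_0|\leq\rho$. Since $|f|=t/\rho$, we get $|f\nu_0|\leq t$.

At $p$ the vector $\la^m\xi$ has level $2m+1$. If $\chi$ is a unit vector in the span of those with $m<0$, Lemma \ref{lem-tail} gives
\[
|\ip r\chi|\leq\|r\|\,\|P_0^\perp\chi\|\leq\rho^3/2 .
\]
If $\chi$ is a unit vector in the span of those with $m>0$, then $\chi\perp v$, and
\[
|\ip r\chi|=|\ip v{P_0\chi}|\leq\rho^3/6 .
\]
Thus $\|\nu-\nu_0\|\leq\frac{\sqrt{10}}6\rho^3$.

The space $W^t_0$ contains
\[
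gP_0v=(1-f\nu_0)v+f\nu_0\,\la^{-1}v-r-f(1-\la^{-1})(\nu-\nu_0)v .
\]
It also contains $gP_0\la^{-1}v=\la^{-1}v-gP_0^\perp\la^{-1}v$. As $\la^{-1}v$ has level $-2$ at $p$, this shows that $\dist(\la^{-1}v,W^t_0)\leq(1+2/\rho)\rho^3/6$. Therefore
\[
(1-t)\dist(v,W^t_0)\leq\Big(\frac{\rho^3}6+\frac{\rho^2}3\Big)+\rho+\frac{\sqrt{10}}3\rho^2\leq\sqrt2\,\rho .
\]

Next, $(W^t_0)^\perp=(g^*)^{-1}W_0^\perp$, where $(g^*)^{-1}=1-\bar f(1-\la)\xi v^*$. We repeat the argument, exchanging $v$ with $\xi$, $\la$ with $\la^{-1}$, $P_0$ with $P_0^\perp$, and level $j$ with level $1-j$. This gives
\[
(1-t)\dist\big(\xi,(W^t_0)^\perp\big)\leq\sqrt2\,\rho .
\]
Finally $Y_1=\sum_jv_{j+1}\xi_j^*$. Apply the Cauchy--Schwarz inequality separately to the terms with $j\geq0$ and with $j<0$. It shows that $\|Y_1\|$ is at most the sum of the two distances.
\end{proof}

\begin{proposition}\label{prop-speed}
The maps \eqref{eq-dress} satisfy
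\[
\int_0^1\!\!\int|\p_tu_t|^2\,d\sigma\,dt\leq\frac2{\Lambda^2}\big(2+\log(1+16\Lambda^2)\big).
\]
\end{proposition}
\begin{proof}
As a holomorphic family in $t$, $W^t(z)$ has the generator $-(Y-Z)/(\Lambda z)$. By Lemma \ref{lem-derivative} and \eqref{eq-telescope}, the derivative along the real axis is
\[
\p_tu_t=M+M^*,\qquad M=-\frac{[Y_1(1),u_t]}{\Lambda z}.
\]
Hence $|\p_tu_t|^2\leq2\rho^{-2}\big(\|Y_1\|^2+|\tr Y_1(1)^2|\big)$. The last term is at most $\|Y_1\|^2$. It is also at most $1-\|Y_1\|^2$, because the level two part of $Y^2=0$ reads $Y_1^2=-\sum_{i\neq0}Y_{1+i}Y_{1-i}$. With Lemma \ref{lem-near} we get, for $0\leq t<1$ and all $z\neq0$,
\[
|\p_tu_t|^2\leq\frac{2\min(1,C_t|z|^2)}{\Lambda^2|z|^2},\qquad C_t=\frac{16\Lambda^2}{(1-t)^2}.
\]
Here we used that $C_t|z|^2>1$ when $\rho>\frac14$. Therefore
\[
\int|\p_tu_t|^2d\sigma\leq\frac2{\Lambda^2}\int_0^\infty\frac{\min(1,C_ts)}{s(1+s)^2}\,ds=\frac2{\Lambda^2}\log(1+C_t).
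\]
To finish, integrate $\log(1+C_t)\leq\log(1+16\Lambda^2)-2\log(1-t)$ over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Suppose that $\Lambda^2\geq15$. The bound in Proposition \ref{prop-speed} decreases with $\Lambda$, and $241<e^{11/2}$. So it is at most $\frac2{15}(2+\log241)<1$. By Proposition \ref{prop-energy} and Lemma \ref{lem-path}, $\hat\phi$ is not minimizing.
\end{proof}

\section{Proof of the main theorem and its corollaries}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A minimizing cone is stable. If $\phi$ were neither holomorphic nor antiholomorphic, Theorems \ref{thm-A} and \ref{thm-B} would contradict each other.
\end{proof}

For the corollaries we recall three facts about minimizers from domains in $\R^3$ to a compact simply connected manifold \cite{SU1}, \cite[\S6]{HL}.
\begin{enumerate}
\item The interior singular points are isolated.
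\item Every sequence of minimizers on a ball has a subsequence which converges in $W^{1,2}_{\rm loc}$ to a locally minimizing map. The convergence is smooth away from the singular points of the limit.
\item At a singular point $x_0$, the maps $u(x_0+rx)$ subconverge in this sense, as $r\to0$, to a minimizing cone $\hat\phi$ over a smooth nonconstant harmonic sphere. Moreover $r^{-1}\int_{B_r(x_0)}|\nabla u|^2\to\int_{S^2}|\nabla\phi|^2$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{cor-degree}]
Take $\phi$ as in (3). By smooth convergence, $\deg\phi=d$. By Theorem \ref{thm-main} and \eqref{eq-e}, we have $0<\int_{S^2}|\nabla\phi|^2=4\pi|d|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-estimate}]
By scaling we may take $R=1$. Suppose that $u_i$ are smooth minimizers with $|\nabla u_i(0)|\to\infty$. By (2), a subsequence converges to a minimizer $u$, which must be singular at $0$. On a small sphere around $0$ the convergence is smooth, so $u$ has degree zero there. This contradicts Corollary \ref{cor-degree}. The last statement follows by applying the estimate at each point and letting $R\to\infty$.
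\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} Brezis, H., Coron, J.-M., Lieb, E. H. {\em Harmonic maps with defects,} Comm. Math. Phys. 107 (1986), 649--705.

\bibitem{BFPP} Burstall, F., Ferus, D., Pedit, F., Pinkall, U. {\em Harmonic tori in symmetric spaces and commuting Hamiltonian systems on loop algebras,} Ann. of Math. (2) 138 (1993), 173--212.

\bibitem{BG} Burstall, F., Guest, M. {\em Harmonic two-spheres in compact symmetric spaces, revisited,} Math. Ann. 309 (1997), 541--572.

\bibitem{BRS} Burstall, F., Rawnsley, J., Salamon, S. {\em Stable harmonic $2$-spheres in symmetric spaces,} Bull. Amer. Math. Soc. 16 (1987), 274--278.

\bibitem{BW} Burstall, F., Wood, J. C. {\em The construction of harmonic maps into complex Grassmannians,} J. Differential Geom. 23 (1986), 255--298.

\bibitem{CW} Chern, S. S., Wolfson, J. G. {\em Harmonic maps of the two-sphere into a complex Grassmann manifold II,} Ann. of Math. (2) 125 (1987), 301--335.

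\bibitem{EW} Eells, J., Wood, J. C. {\em Harmonic maps from surfaces to complex projective spaces,} Adv. in Math. 49 (1983), 217--263.

\bibitem{GGZ} Gianocca, M., Guerra, A., Ziener, D. {\em Minimizing tangent maps into complex projective space,} arXiv:2610.13214.

\bibitem{GO} Guest, M., Ohnita, Y. {\em Group actions and deformations for harmonic maps,} J. Math. Soc. Japan 45 (1993), 671--704.

\bibitem{HL} Hardt, R., Lin, F.-H. {\em Mappings minimizing the $L^p$ norm of the gradient,} Comm. Pure Appl. Math. 40 (1987), 555--588.

\bibitem{Kr} Krantz, J. {\em Partial regularity of stable stationary harmonic maps into compact Lie groups,} arXiv:2609.35731.

\bibitem{Li} Li, X. {\em Optimal regularity of stable harmonic maps to spheres,} arXiv:2608.20272.

\bibitem{MM} Micallef, M., Moore, J. D. {\em Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes,} Ann. of Math. (2) 127 (1988), 199--227.

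\bibitem{PS} Pressley, A., Segal, G. {\em Loop groups,} Oxford University Press, 1986.

\bibitem{SU1} Schoen, R., Uhlenbeck, K. {\em A regularity theory for harmonic maps,} J. Differential Geom. 17 (1982), 307--335.

\bibitem{SU2} Schoen, R., Uhlenbeck, K. {\em Regularity of minimizing harmonic maps into the sphere,} Invent. Math. 78 (1984), 89--100.

\bibitem{Se} Segal, G. {\em Loop groups and harmonic maps,} Advances in homotopy theory, London Math. Soc. Lecture Note Ser. 139, Cambridge University Press, 1989, 153--164.

\bibitem{SY} Siu, Y.-T., Yau, S.-T. {\em Compact K\"ahler manifolds of positive bisectional curvature,} Invent. Math. 59 (1980), 189--204.

\bibitem{Uh} Uhlenbeck, K. {\em Harmonic maps into Lie groups (classical solutions of the chiral model),} J. Differential Geom. 30 (1989), 1--50.

\end{thebibliography}
\end{document}
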